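\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\lda}{\lambda}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{A local proof of the Jin--Xiong theorem\\ on the scalar-flat isoperimetric quotient}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin and Xiong showed that the largest isoperimetric quotient among the scalar-flat metrics of a conformal class exceeds that of the Euclidean ball in two situations: in dimension at least $12$ when the boundary is not umbilic, and in dimension at least $10$ when it is umbilic and the Weyl tensor is nonzero somewhere on it. We give a short proof of this theorem. By duality, it suffices to apply the conformal Laplacian to one explicit function. A single computation covers both situations. It needs no estimates of Green's functions or Poisson kernels, and no identities for derivatives of the curvature.
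\end{abstract}

\section{Introduction}

By a classical inequality of Carleman \cite{Carleman}, no flat conformal metric on the disc has more area than the round disc of the same perimeter. Hang, Wang and Yan \cite{HWY1,HWY} carried this over to higher dimensions, with vanishing scalar curvature in place of flatness.

To describe their problem, consider a smooth compact Riemannian manifold $(M,g)$ of dimension $n\ge3$ with $\pa M\neq\emptyset$, and put
\[
L_g=-\Delta_g+c_nR_g,\qquad c_n=\frac{n-2}{4(n-1)}.
\]
The conformal class $[g]$ contains scalar-flat metrics exactly when the first Dirichlet eigenvalue $\lda_1(L_g)$ is positive. In that case one defines the conformal invariant
\[
\Theta_{M,g}=\sup\left\{\frac{\mathrm{Vol}_{\tilde g}(M)}{\mathrm{Area}_{\tilde g}(\pa M)^{\frac n{n-1}}}:\ \tilde g\in[g],\ R_{\tilde g}=0\right\}.
\]
Let $\omega_n$ be the volume of the Euclidean unit ball and $\Theta_0=n^{-\frac n{n-1}}\omega_n^{-\frac1{n-1}}$ its isoperimetric quotient. Theorem 1.1 of \cite{HWY} states that $\Theta_0\le\Theta_{M,g}<\infty$ whenever $\lda_1(L_g)>0$, and that the supremum is attained if
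\begin{equation}\label{eq:strict}
\Theta_{M,g}>\Theta_0 .
\end{equation}

\begin{conj}[\cite{HWY}]
Among manifolds with $\lda_1(L_g)>0$, inequality \eqref{eq:strict} fails only for those conformally diffeomorphic to the Euclidean ball.
\end{conj}

Our purpose is to give a simpler proof of the following result.

\begin{thm}[Jin--Xiong \cite{JX}]\label{thm:main}
Let $(M,g)$ be as above, with $\lda_1(L_g)>0$. Assume that either
\begin{itemize}
\item[(i)] $n\ge12$ and some point of $\pa M$ is not umbilic; or
\item[(ii)] $n\ge10$, every point of $\pa M$ is umbilic, and the Weyl tensor of $g$ is nonzero at some point of $\pa M$.
\end{itemize}
Then \eqref{eq:strict} holds, and $\Theta_{M,g}$ is attained.
\end{thm}

The proof in \cite{JX} places a bubble on $\pa M$ and estimates its $L_g$-harmonic extension. This extension is not explicit. It is expanded by iterating a Green's operator, with pointwise bounds at each stage, and the signs of two terms come from an auxiliary Dirichlet problem in dimension $n+4$. Case (ii) also uses the fourth order expansion of the metric in Marques' conformal Fermi coordinates \cite{M1} and the curvature identities that accompany it. Starting from the same expansion, Chen, Jin and Ruan \cite{CJR} lowered the dimensions to $9$ in (i) and $7$ in (ii); we do not recover their full range. Gluck and Zhu \cite{GZ} proved \eqref{eq:strict} for a Euclidean ball with a small concentric hole.

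We work instead with the dual inequality, which bounds the normal derivative of a function $\varphi$ vanishing on $\pa M$ in terms of $L_g\varphi$. Testing it requires only differentiation. Two further steps keep the calculation short. H\"older's inequality replaces the norm of $L_g\varphi$ by a weighted $L^2$ norm, so that we only have to expand a square. In that expansion, the term linear in the perturbation of the metric is an exact divergence, so that only the leading Taylor term of the perturbation contributes. Apart from textbook facts, the only result we quote is \cite[Theorem 1.1]{HWY}. As in \cite{JX}, it serves only to pass from \eqref{eq:strict} to the existence of a maximizer.

Several ingredients come from earlier work. The adjoint of the Poisson operator, and its description as a normal derivative, appear in \cite[Section 2]{HWY}; see \cite{FPR} for the sharp Euclidean dual inequality. The $L^2$ prototype is Fichera's duality principle \cite{F}. The function $\Phi$ below is the explicit potential found in \cite{JX}. Corrections similar to our $\Psi$ were used for the boundary Yamabe problem by Marques \cite{M2} and Almaraz \cite{A}, and related profiles serve as barriers in \cite{CJR}. We write the metric as the exponential of a trace-free tensor, following Brendle \cite{B}. The divergence identity is a half-space form of the observation of Miao and Tam \cite{MT} that a Euclidean ball is critical for volume among scalar-flat metrics with the same boundary metric.

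Section \ref{sec:idea} introduces the test function and reduces \eqref{eq:strict} to the sign of one constant, which is computed in Section \ref{sec:expansion}. Sections \ref{sec:nonumbilic} and \ref{sec:umbilic} deduce cases (i) and (ii).

\section{Idea of the proof}\label{sec:idea}

From now on $\lda_1(L_g)>0$, and $\nu$ is the inward unit normal of $\pa M$.

\begin{lem}\label{lem:dual}
If $\varphi\in C^\infty(M)$ satisfies $\varphi=0$ and $\pa_\nu\varphi\ge0$ on $\pa M$, then
\[
\|\pa_\nu\varphi\|_{L^{\frac{2(n-1)}{n}}(\pa M)}\le\Theta_{M,g}^{\frac{n-2}{2n}}\,\|L_g\varphi\|_{L^{\frac{2n}{n+2}}(M)}.
\]
\end{lem}

\begin{proof}
Given a smooth $v>0$ on $\pa M$, let $L_gu=0$ in $M$ and $u=v$ on $\pa M$. Since $\lda_1(L_g)>0$, the solution exists and is positive, so $u^{\frac4{n-2}}g$ is a scalar-flat metric. Green's formula, H\"older's inequality and the definition of $\Theta_{M,g}$ give
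\[
\int_{\pa M}v\,\pa_\nu\varphi=\int_Mu\,L_g\varphi
\le\Theta_{M,g}^{\frac{n-2}{2n}}\,\|v\|_{L^{\frac{2(n-1)}{n-2}}(\pa M)}\|L_g\varphi\|_{L^{\frac{2n}{n+2}}(M)}.
\]
Take $v=(\pa_\nu\varphi+\varepsilon)^{\frac{n-2}n}$ and let $\varepsilon\to0$.
\end{proof}

We write $x=(x',t)$ with $t=x_n\ge0$. Repeated indices are summed, with $i,j,k,l$ running up to $n-1$ and $a,b,c,d$ up to $n$. Set
\[
m=1\ \text{ in case (i)},\qquad m=2\ \text{ in case (ii)},\qquad p=2m+1 .
\]
In Sections \ref{sec:nonumbilic} and \ref{sec:umbilic} we check that, after a conformal change, the metric has the following form in Fermi coordinates at a suitable boundary point:
\begin{equation}\label{eq:form}
g=\ud t^2+\big(\delta_{ij}+H_{ij}+O(|x|^{m+1})\big)\ud x_i\ud x_j,\qquad H_{ij}=t^mA_{ij}+K_{ij}(x').
\end{equation}
Here $A$ is a constant symmetric matrix, $K$ is a symmetric matrix of homogeneous polynomials of degree $m$, and
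\begin{equation}\label{eq:AK}
\tr A=\tr K=0,\qquad K_{ij}x_j=0,\qquad \pa_jK_{ij}=0 .
\end{equation}
We put $H_{an}=H_{na}=0$. All Taylor remainders are smooth, so they may be differentiated.

It is convenient to make the determinant exactly $1$. By \eqref{eq:form} and \eqref{eq:AK} we have $\det g=1+O(|x|^{m+1})$. Replace the coordinate $x_1$ by
\[
\int_0^{x_1}\sqrt{\det g(s,x_2,\dots,x_{n-1},0)}\,\ud s=x_1+O(|x'|^{m+2}).
\]
This preserves \eqref{eq:form} and gives $\det g=1$ on $\{t=0\}$. Then multiply $g$ by a smooth positive function on $M$ that equals $(\det g)^{-1/n}$ near the origin. On a small half-ball $\Omega=\{|x|<\delta,\ t>0\}$ the new metric is $g=e^h$, with $h$ symmetric and smooth on $\overline\Omega$, and
\begin{equation}\label{eq:h}
\tr h=0,\qquad h_{an}=0\ \text{ on }\{t=0\},\qquad h=H+O(|x|^{m+1}).
\end{equation}
In particular, the volume element is $\ud x$, the area element is $\ud x'$, and $\nu=\pa_t$.

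For $0<\lda\le1$ define
\begin{gather*}
\rho=|x+\lda e_n|,\qquad Q=A_{ij}x_ix_j,\\
U=\rho^{2-n},\qquad \Phi=t\rho^{-n},\qquad \Psi=-\frac{p}{m+1}\,t^{m+1}Q\rho^{-n-2}.
\end{gather*}
Fix a smooth cut-off $0\le\chi\le1$, supported in $\{|x|<\delta\}$ and equal to $1$ for $|x|\le\delta/2$. The test function is
\[
\varphi=\chi\,(\Phi+\Psi).
\]
On $\pa M$ it satisfies $\varphi=0$ and $\pa_\nu\varphi=\chi\rho^{-n}$. The function $\Phi$ gives equality in the Euclidean form of Lemma \ref{lem:dual}. The correction $\Psi$ offsets part of the error that $H$ creates in $L_g\Phi$. Its coefficient is chosen to simplify the arithmetic and is not optimized.

An inversion identifies $(\R^n_+,\rho^{-4}\ud x^2)$ with a Euclidean ball of radius $1/(2\lda)$. Hence, with $V=2^{-n}\omega_n$,
\[
\int_{\R^n_+}\rho^{-2n}\,\ud x=V\lda^{-n},\qquad \int_{\{t=0\}}\rho^{2-2n}\,\ud x'=2nV\lda^{1-n}.
\]
From this and H\"older's inequality with $\frac{n+2}{2n}=\frac1n+\frac12$, we obtain
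\begin{align}
\|\pa_\nu\varphi\|^2_{L^{\frac{2(n-1)}n}(\pa M)}&=\lda^{-n}\big(2nV+O(\lda^{n-1})\big)^{\frac n{n-1}},\label{eq:boundary}\\
\|L_g\varphi\|^2_{L^{\frac{2n}{n+2}}(M)}&\le\lda^{-2}V^{\frac2n}\int_\Omega\rho^4(L_g\varphi)^2\,\ud x.\label{eq:holder}
\end{align}
Here and below, the constants in $O(\cdot)$ do not depend on $\lda$. In the next section we prove the following expansion.

\begin{prop}\label{prop:main}
Let $m\in\{1,2\}$ and $n>2m+3$. As $\lda\to0$,
\begin{equation}\label{eq:expansion}
\int_\Omega\rho^4(L_g\varphi)^2\,\ud x=\lda^{2-n}\big(4n^2V+E\lda^{2m}+O(\lda^{2m+1})\big),
\end{equation}
where
\begin{equation}\label{eq:E}
E=-nN\,C_m(n)\,|A|^2-nc_n\int_{\R^n_+}\frac{t\,|\pa K|^2}{|x+e_n|^{2n-2}}\,\ud x,\qquad N=\int_{\R^n_+}\frac{t^p\,\ud x}{|x+e_n|^{2n}},
\end{equation}
and
\begin{align*}
C_1(n)&=\frac{(n-2)(n-12)}{12}+\frac{2n^2-17n+18}{(n+1)(n-4)},\\
C_2(n)&=\frac{(n-2)(n-10)}{10}+\frac{9n^2-82n+80}{3(n+1)(n-6)}.
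\end{align*}
\end{prop}

If $E<0$, then Lemma \ref{lem:dual} and \eqref{eq:boundary}--\eqref{eq:expansion} give, for small $\lda$,
\begin{equation}\label{eq:conclusion}
\Theta_{M,g}^{\frac{n-2}n}\ge\frac{\big(2nV+O(\lda^{n-1})\big)^{\frac n{n-1}}}{V^{\frac2n}\big(4n^2V+E\lda^{2m}+O(\lda^{2m+1})\big)}
>\frac{(2nV)^{\frac n{n-1}}}{4n^2V^{1+\frac2n}}=\Theta_0^{\frac{n-2}n},
\end{equation}
which is \eqref{eq:strict}.

\section{Expansion of the weighted integral}\label{sec:expansion}

We first expand the scalar curvature, and then show that the part of $L_g$ which is linear in $h$ drops out.

\begin{lem}\label{lem:R}
In $\Omega$,
\begin{align*}
g^{ab}&=\delta_{ab}-h_{ab}+\tfrac12(H^2)_{ab}+O(|x|^{2m+1}),\\
R_g&=\pa_{ab}h_{ab}-\tfrac14|\pa H|^2+O(|x|^{2m-1}).
\end{align*}
\end{lem}

\begin{proof}
The first formula follows from $g^{-1}=e^{-h}$ and \eqref{eq:h}. Since $\det g=1$, we have $\Gamma^c_{ca}=0$ and $g^{ab}\Gamma^c_{ab}=-\pa_ag^{ac}$. Together with $\pa_cg^{ab}=-g^{db}\Gamma^a_{cd}-g^{ad}\Gamma^b_{cd}$, this gives
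\[
R_g=g^{ab}\big(\pa_c\Gamma^c_{ab}-\Gamma^c_{ad}\Gamma^d_{bc}\big)=-\pa_{ab}g^{ab}+g^{ab}\Gamma^c_{ad}\Gamma^d_{bc}.
\]
Inserting $\Gamma^c_{ad}=\frac12(\pa_aH_{cd}+\pa_dH_{ac}-\pa_cH_{ad})+O(|x|^m)$, we get
\[
R_g=\pa_{ab}h_{ab}-\tfrac12\pa_{ab}(H_{ac}H_{cb})-\tfrac14|\pa H|^2+\tfrac12\pa_bH_{ac}\,\pa_aH_{cb}+O(|x|^{2m-1}).
\]
The second and fourth terms cancel because $\pa_aH_{ab}=0$.
\end{proof}

Thus the linear part of $L_g$ is the operator
\[
T_h\phi=\pa_a(h_{ab}\pa_b\phi)+c_n(\pa_{ab}h_{ab})\phi .
\]
Note that $T_H=H_{ij}\pa_{ij}$.

\begin{lem}\label{lem:linear}
We have $\displaystyle\int_\Omega U\,(T_h\Phi-\Delta\Psi)\,\ud x=O(1)$.
\end{lem}

\begin{proof}
Let $z=x+\lda e_n$. Since $\tr h=0$ and $U\Phi=t\rho^{2-2n}$, differentiation gives
\[
h_{ab}\,\pa_aU\,\pa_b\Phi=(n-2)\rho^{-2n-2}\big(nt\,h_{ab}z_az_b-\rho^2h_{an}z_a\big)=c_nh_{ab}\,\pa_{ab}(U\Phi).
\]
Using also $\Delta U=0$, we find $U(T_h\Phi-\Delta\Psi)=\pa_aX_a$, where
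\[
X_a=Uh_{ab}\pa_b\Phi+c_nU\Phi\,\pa_bh_{ab}-c_nh_{ab}\pa_b(U\Phi)-U\pa_a\Psi+\Psi\pa_aU .
\]
On $\{t=0\}$ the functions $h_{nb}$, $\Phi$, $\Psi$ and $\pa_t\Psi$ vanish, so $X_n=0$ there. On $\{|x|=\delta\}$ the field $X$ is bounded uniformly in $\lda$. The divergence theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
\emph{Step 1: Reduction to integrals on the half-space.}
In $\Omega$ we have $|x|\le\rho\le\delta+1$, and for $s=0,1,2$,
\[
\pa^s\Phi=O(\rho^{1-n-s}),\qquad \pa^s\Psi=O(\rho^{m+1-n-s}).
\]
Since $(t+\lda)\rho^{-n}$ is harmonic, $-\Delta\Phi=\lda\Delta\rho^{-n}=2n\lda\rho^{-n-2}$. Write
\[
L_g\varphi=2n\lda\rho^{-n-2}+Z .
\]
Lemma \ref{lem:R} and \eqref{eq:h} give
\begin{equation}\label{eq:Z2}
Z=T_h\Phi-\Delta\Psi+G+O(\rho^{2m-n}),
\end{equation}
where
\[
G=H_{ij}\pa_{ij}\Psi-\tfrac12\pa_i\big((H^2)_{ij}\pa_j\Phi\big)-\tfrac{c_n}4|\pa H|^2\Phi=O(\rho^{2m-1-n}).
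\]
The cut-off does not affect \eqref{eq:Z2}: where $\chi\ne1$ we have $\rho\ge\delta/2$, and every term is bounded. Since $T_h\Phi-T_H\Phi=O(\rho^{m-n})$, it follows that
\begin{equation}\label{eq:Z1}
Z=F+O(\rho^{m-n}),\qquad F=H_{ij}\pa_{ij}\Phi-\Delta\Psi=O(\rho^{m-1-n}).
\end{equation}

Now expand the square:
\[
\rho^4(L_g\varphi)^2=4n^2\lda^2\rho^{-2n}+4n\lda\,UZ+\rho^4Z^2 .
\]
We use \eqref{eq:Z2} and Lemma \ref{lem:linear} in the second term, and \eqref{eq:Z1} in the third. As $\lda\le\rho$, both pointwise errors are $O(\rho^{2m+3-2n})$. Their integrals are $O(\lda^{2m+3-n})$ because $n>2m+3$. In the remaining integrals, replacing $\Omega$ by $\R^n_+$ costs $O(1)$. Both $\lda UG$ and $\rho^4F^2$ are homogeneous of degree $2m+2-2n$ in $(x,\lda)$. Scaling therefore gives \eqref{eq:expansion} with
\begin{equation}\label{eq:Edef}
E=4n\int_{\R^n_+}UG\,\ud x+\int_{\R^n_+}\rho^4F^2\,\ud x,\qquad\text{evaluated at }\lda=1 .
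\end{equation}

For the rest of the proof $\lda=1$. We need a few elementary integrals. Let
\[
J_s(t)=\int_{\R^{n-1}}\rho^{-2s}\,\ud x'=\pi^{\frac{n-1}2}\,\frac{\Gamma(s-\frac{n-1}2)}{\Gamma(s)}\,(1+t)^{n-1-2s}.
\]
Then $N=\int_0^\infty t^pJ_n\,\ud t$, and
\begin{equation}\label{eq:J}
J_{n-1}=2(1+t)^2J_n,\qquad J_{n-2}=\frac{4(n-2)}{n-3}(1+t)^4J_n .
\end{equation}
We have $\pa_i\rho^{-2s}=-2s\,x_i\rho^{-2s-2}$ and $A_{ij}\pa_{ij}\rho^{-2s}=4s(s+1)Q\rho^{-2s-4}$. Integration by parts then gives
\begin{equation}\label{eq:moments}
\int_{\R^{n-1}}\frac{|Ax'|^2}{\rho^{2s+2}}\,\ud x'=\frac{|A|^2J_s}{2s},\qquad
\int_{\R^{n-1}}\frac{Q^2}{\rho^{2s+4}}\,\ud x'=\frac{|A|^2J_s}{2s(s+1)} .
\end{equation}
All integrals in $t$ are instances of
\begin{equation}\label{eq:beta}
\int_0^\infty t^\alpha(1+t)^{\beta-n-1}\,\ud t=\frac{\alpha!\,(n-\alpha-\beta-1)!}{(n-\beta)!}.
\end{equation}

\medskip
\emph{Step 2: The integral of $UG$.}
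By \eqref{eq:AK},
\[
Hx'=t^mAx',\qquad H_{ij}\pa_{ij}U=n(n-2)t^mQ\rho^{-n-2},\qquad |\pa H|^2=m^2t^{2m-2}|A|^2+|\pa K|^2 .
\]
Integrating by parts in $x'$, we see that $\int_{\R^n_+}UG$ is the sum of the following three terms:
\begin{align*}
\int_{\R^n_+}\Psi\,H_{ij}\pa_{ij}U&=-\frac{p\,n(n-2)}{m+1}\int_{\R^n_+}\frac{t^pQ^2}{\rho^{2n+4}}=-\frac{p(n-2)}{2(m+1)(n+1)}N|A|^2,\\
\frac12\int_{\R^n_+}(H^2)_{ij}\pa_iU\pa_j\Phi&=\frac{n(n-2)}2\int_{\R^n_+}\frac{t^p|Ax'|^2}{\rho^{2n+2}}=\frac{n-2}4N|A|^2,\\
-\frac{c_n}4\int_{\R^n_+}|\pa H|^2U\Phi&=-\frac{mn(n-2)}{16p}N|A|^2-\frac{c_n}4\int_{\R^n_+}\frac{t\,|\pa K|^2}{\rho^{2n-2}} .
\end{align*}
The first two lines use \eqref{eq:moments}. The last uses $\int_0^\infty t^{p-2}J_{n-1}\,\ud t=\frac{n(n-1)}{mp}N$, which follows from \eqref{eq:J} and \eqref{eq:beta}.

\medskip
\emph{Step 3: The integral of $\rho^4F^2$.}
We have $H_{ij}\pa_{ij}\Phi=n(n+2)t^{m+1}Q\rho^{-n-4}$. The function $Q\rho^{-n-2}$ is harmonic, being a multiple of $A_{ij}\pa_{ij}U$. Computing $\Delta\Psi$ by the product rule, we find
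\[
F=Q\rho^{-n-4}\Big[(n+2)\,t^m\big(nt-2p(1+t)\big)+mp\,t^{m-1}\rho^2\Big].
\]
Put $\mu_\beta=\int_0^\infty t^{p+1-\beta}(1+t)^\beta J_n\,\ud t$ for $0\le\beta\le4$. By \eqref{eq:beta},
\[
\mu_0=\frac{p+1}{n-p-1}N,\qquad \mu_{\beta+1}=\frac{n-\beta}{p+1-\beta}\,\mu_\beta .
\]
Square $F$ and apply \eqref{eq:moments} with $s=n,\,n-1,\,n-2$, followed by \eqref{eq:J}. With the abbreviation $B=(m+1)n-2p$, the three resulting terms are
\begin{align*}
\int_{\R^n_+}\rho^4F^2
&=|A|^2\bigg[\frac{(n+2)^2}{2n(n+1)}\big(n^2\mu_0-4np\mu_1+4p^2\mu_2\big)\\
&\qquad\qquad+\frac{2mp(n+2)}{n(n-1)}\big(n\mu_2-2p\mu_3\big)+\frac{2m^2p^2}{(n-1)(n-3)}\mu_4\bigg]\\
&=\frac{N|A|^2}{n-p-1}\bigg[\frac{(n+2)^2}{n+1}B-2(n+2)B+\frac{mp\,n(n-2)}{2m-1}\bigg].
\end{align*}

Substituting Steps 2 and 3 in \eqref{eq:Edef} gives \eqref{eq:E}, with
\[
C_m(n)=(n-2)\Big(\frac{mn}{4p}-1\Big)+\frac{D_m}{(n+1)(n-p-1)},
\]
where
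\[
D_m=\frac{2p}{m+1}(n-2)(n-p-1)+(n+2)B-\frac{mp}{2m-1}(n+1)(n-2).
\]
For $(m,p)=(1,3)$ this is $D_1=2n^2-17n+18$, and for $(m,p)=(2,5)$ it is $D_2=\frac13(9n^2-82n+80)$.
\end{proof}

\section{Nonumbilic boundary case}\label{sec:nonumbilic}

In Fermi coordinates at $P\in\pa M$, the variable $t$ is the distance to $\pa M$, and $x'$ gives geodesic normal coordinates on $\pa M$ centered at $P$. The metric is $\ud t^2+g_{ij}\ud x_i\ud x_j$, with
\begin{equation}\label{eq:fermi}
g_{ij}(x',0)=\delta_{ij}-\tfrac13\overline R_{ikjl}x_kx_l+O(|x'|^3),\qquad \pa_tg_{ij}(x',0)=-2\,\II_{ij}(x').
\end{equation}
Here $\overline R_{ikjl}$ is the curvature tensor of $\pa M$ at $P$, and $\II$ is the second fundamental form.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
If $w=0$ on $\pa M$, passing to $e^{2w}g$ keeps the induced metric $\bar g$ and replaces $\II$ by $\II-(\pa_\nu w)\bar g$. We choose $w$ so that $\II$ is replaced by its trace-free part.

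Let $P$ be a nonumbilic point. By \eqref{eq:fermi}, conditions \eqref{eq:form} and \eqref{eq:AK} hold with $m=1$, $A=-2\,\II(P)\ne0$ and $K=0$. For $n\ge12$, the first term of $C_1(n)$ is nonnegative, and the second is positive because $2n>17$. Hence $E<0$, and \eqref{eq:conclusion} gives \eqref{eq:strict}. By \cite[Theorem 1.1]{HWY}, the supremum is attained.
\end{proof}

\section{Umbilic boundary case}\label{sec:umbilic}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $P\in\pa M$ be a point where the Weyl tensor is nonzero. We make three standard conformal changes $g\mapsto e^{2w}g$ in succession (compare \cite{E,M1}). None of them affects the hypotheses.

First take $w(P)=0$ and $\ud w(P)=0$. The Ricci tensor of $\pa M$ at $P$ changes by $-(n-3)\overline\nabla^2w-(\overline\Delta w)\bar g$. Since $n>3$, we can choose the Hessian of $w|_{\pa M}$ at $P$ so that the new Ricci tensor vanishes there.

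Next remove the trace of $\II$ as in Section \ref{sec:nonumbilic}. This keeps $\bar g$, and it gives $\II\equiv0$ because $\pa M$ is umbilic.

Finally take $w=\alpha t^2$ near $\pa M$, with $\alpha$ constant. This keeps $\bar g$ and $\II$, and changes $\mathrm{Ric}_g(\nu,\nu)$ by $-2(n-1)\alpha$. So we can arrange that $\mathrm{Ric}_g(\nu,\nu)=0$ at $P$.

Since $\II\equiv0$, the Jacobi equation along the normal geodesic gives $\pa_t^2g_{ij}(0)=-2R_{ninj}$, where $R_{abcd}$ is the curvature tensor of $M$ at $P$. Together with \eqref{eq:fermi}, this proves \eqref{eq:form} with
\[
m=2,\qquad A_{ij}=-R_{ninj},\qquad K_{ij}=-\tfrac13\overline R_{ikjl}x_kx_l .
\]
We check \eqref{eq:AK}. We have $\tr A=-\mathrm{Ric}_g(\nu,\nu)=0$, and $K_{ij}x_j=0$ by the antisymmetry of $\overline R_{ikjl}$ in $j,l$. The quantities $\tr K$ and $\pa_jK_{ij}$ involve only the Ricci tensor of $\pa M$ at $P$, so they vanish as well.

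If $A$ and $K$ were both zero, the metric would be Euclidean up to $O(|x|^3)$, and its Weyl tensor would vanish at $P$. Hence $A\ne0$ or $\pa K\not\equiv0$. For $n\ge10$, the first term of $C_2(n)$ is nonnegative, and the second is positive because $9n>82$. Thus $E<0$ by \eqref{eq:E}, and \eqref{eq:conclusion} gives \eqref{eq:strict}. Again the supremum is attained by \cite[Theorem 1.1]{HWY}.
\end{proof}

\begin{rem}
The factors $n-12$ and $n-10$ in $C_1$ and $C_2$ are the ones found in \cite{JX}. Since $C_1(11)=\frac5{42}$ and $C_2(9)=\frac4{45}$ are positive, the same proof covers $n=11$ in (i) and $n=9$ in (ii). These two cases are contained in \cite{CJR}.
\end{rem}

\small
\begin{thebibliography}{99}

\bibitem{A} S. Almaraz, \emph{An existence theorem of conformal scalar-flat metrics on manifolds with boundary.} Pacific J. Math. \textbf{248} (2010), 1--22.

\bibitem{B} S. Brendle, \emph{Blow-up phenomena for the Yamabe equation.} J. Amer. Math. Soc. \textbf{21} (2008), 951--979.

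\bibitem{Carleman} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen.} Math. Z. \textbf{9} (1921), 154--160.

\bibitem{CJR} X. Chen, T. Jin and Y. Ruan, \emph{An existence theorem on the isoperimetric ratio over scalar-flat conformal classes.} arXiv:1910.01512.

\bibitem{E} J.F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary.} Ann. of Math. (2) \textbf{136} (1992), 1--50.

\bibitem{F} G. Fichera, \emph{Su un principio di dualit\`a per talune formole di maggiorazione relative alle equazioni differenziali.} Atti Accad. Naz. Lincei Rend. (8) \textbf{19} (1955), 411--418.

\bibitem{FPR} R.L. Frank, J.W. Peteranderl and L. Read, \emph{Sharp quantitative integral inequalities for harmonic extensions.} arXiv:2508.09940.

\bibitem{GZ} M. Gluck and M. Zhu, \emph{An extension operator on bounded domains and applications.} Calc. Var. Partial Differential Equations \textbf{58} (2019).

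\bibitem{HWY1} F. Hang, X. Wang and X. Yan, \emph{Sharp integral inequalities for harmonic functions.} Comm. Pure Appl. Math. \textbf{61} (2008), 54--95.

\bibitem{HWY} F. Hang, X. Wang and X. Yan, \emph{An integral equation in conformal geometry.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 1--21.

\bibitem{JX} T. Jin and J. Xiong, \emph{On the isoperimetric quotient over scalar-flat conformal classes.} arXiv:1709.03644.

\bibitem{M1} F. Marques, \emph{Existence results for the Yamabe problem on manifolds with boundary.} Indiana Univ. Math. J. \textbf{54} (2005), 1599--1620.

\bibitem{M2} F. Marques, \emph{Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary.} Comm. Anal. Geom. \textbf{15} (2007), 381--405.

\bibitem{MT} P. Miao and L.-F. Tam, \emph{On the volume functional of compact manifolds with boundary with constant scalar curvature.} Calc. Var. Partial Differential Equations \textbf{36} (2009), 141--171.

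\end{thebibliography}
\end{document}
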